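\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Tm}{T_{\max}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[The Keller--Segel system with arbitrary diffusivities]{Boundedness and smoothing effects for the Keller--Segel system with arbitrary diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v)$, $v_t=\Delta v-v+u$ in bounded domains of $\mathbb{R}^N$, with Neumann conditions. Its solutions are known to be bounded if $S/D$ grows at most like $u^\alpha$, with $\alpha<2/N$, and $D$ lies between two powers. We remove the second hypothesis: for every smooth positive $D$, the condition $S/D=o(u^{2/N})$ implies that all solutions are global, classical and bounded. We also prove smoothing estimates, and in the critical case we obtain a mass threshold that depends on $S/D$ only. In dimension one, with $S(u)=u$, every diffusivity that is not integrable at infinity prevents blow-up.
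\end{abstract}

\keywords{Keller--Segel system; nonlinear diffusion; volume filling; Neumann problem; smoothing effects; critical mass; Sobolev inequalities.}

\maketitle

\section{Introduction}

This paper deals with \emph{boundedness} and \emph{smoothing} for the fully parabolic \emph{quasilinear Keller--Segel system}
\begin{equation}\label{pb}
\begin{cases}
u_t=\nabla\cdot\left(D(u)\nabla u-S(u)\nabla v\right) & \text{in } \Omega\times\mathbb{R}^+,\\
v_t=\Delta v-v+u & \text{in } \Omega\times\mathbb{R}^+,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0 & \text{on } \partial\Omega\times\mathbb{R}^+,\\
u(0)=u_0,\quad v(0)=v_0 & \text{in } \Omega,
\end{cases}
\end{equation}
where $\Omega\subset\mathbb{R}^N$ is a smooth bounded domain, not necessarily convex. Our standing assumptions are
\begin{gather}
D,S\in C^2([0,\infty)),\qquad D>0 \text{ on } [0,\infty),\qquad S(0)=0,\qquad S>0 \text{ on } (0,\infty),\label{hyp}\\
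u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0,v_0\ge0,\qquad m:=\int_\Omega u_0\,dx>0.\label{data}
\end{gather}
Thus the diffusivity $D$ may decay, grow or oscillate at any rate.

The steady states and the free energy of \eqref{pb} depend on $D$ and $S$ only through their \emph{ratio}, and one expects this ratio to decide whether solutions stay bounded. Tao and Winkler \cite{TW} proved that they do if
\begin{equation}\label{sub}
\frac{S(s)}{D(s)}\le K s^{\alpha}\quad\forall s\ge1,\qquad\text{for some } K>0 \text{ and } 0\le\alpha<\frac2N,
\end{equation}
\emph{provided} that, for some $c,\kappa>0$,
\begin{equation}\label{alg}
c\,(1+s)^{-\kappa}\le D(s)\le c^{-1}(1+s)^{\kappa}\quad\forall s\ge0 .
\end{equation}
Their convexity assumption on $\Omega$ was removed in \cite{ISY}, and the exponent $2/N$ cannot be increased \cite{W1}. Hypothesis \eqref{alg}, however, excludes rapidly decaying diffusivities, which arise in the \emph{volume-filling} models of Painter and Hillen \cite{PH}. Whether it can be dropped has been studied in \cite{CW1,CW2,DW,SW} and, to our knowledge, has remained open. We prove that it can. In fact, for $N\ge2$ it suffices that
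\begin{equation}\label{limsup}
\limsup_{M\to\infty}\,M^{\frac2N-1}\int_{M/2}^{M}\frac{D(s)}{S(s)}\,ds=\infty ,
\end{equation}
which holds in particular if $S/D=o(s^{2/N})$.

The strategy comes from the work of Fotache and Muratori \cite{FM} on the Neumann problem for $u_t=\Delta\phi(u)$, where $\phi'$ is bounded below by two different powers. They \emph{freeze} an upper bound $M$ for the solution, which reduces the equation to a simpler one with $M$-dependent constants. They estimate solutions of the latter, absorb the resulting dependence on $M$, and eliminate the initial supremum by repeatedly shifting the time origin. We follow the same scheme. Here freezing $M$ decouples the system, since it gives $|\nabla v|\le C m^{1/N}M^{1-1/N}$ and leaves a filtration equation with a bounded drift.

The frozen problem needs a different treatment, though. A Moser iteration, as in \cite{FM} or \cite{TW}, compares values of $D$ at different levels, and this is where \eqref{alg} enters. We instead touch the function $k\mapsto\int_\Omega(u-k)_+\,dx$ from above with a barrier. Only the contact level $k$ matters, so that $D(k)$ factors out. The functional inequality behind this step is the relative \emph{Sobolev} inequality \cite{Ma}: there is $c_I=c_I(\Omega)>0$ such that
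\begin{equation}\label{sob}
c_I\left\|f\right\|_{\frac{N}{N-1}}\le\left\|\nabla f\right\|_1\qquad\forall f\in W^{1,1}(\Omega):\ |\{f\neq0\}|\le\tfrac12|\Omega| ,
\end{equation}
with the $L^\infty$ norm on the left if $N=1$. The barrier argument is a dual form of the mass comparison of symmetrization theory (see \cite{Va}), which D\'iaz and Nagai \cite{DN} applied to parabolic--elliptic chemotaxis.

\medskip
\textbf{Previous results.} The exponent $2/N$ was identified for $D\equiv1$ in \cite{HWi}. For supercritical ratios, unbounded radial solutions were constructed in \cite{W1}, and finite-time blow-up was obtained in \cite{CS} under further hypotheses.

Without \eqref{alg}, Cie\'slak and Winkler treated exponentially decaying diffusivities satisfying \eqref{sub}. They proved boundedness for all data if $N=2$ \cite{CW1}, and boundedness and stabilization for small mass in higher dimensions \cite{CW2}. Ding and Winkler \cite{DW} allowed arbitrary decay, for small densities. The closest work to ours is that of Stinner and Winkler \cite{SW}. For $N\ge3$ and arbitrary $D$, they showed that \eqref{sub} yields global \emph{weak} solutions that are bounded in $L^p(\Omega)$ for some $p>2N/(N+2)$.

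In the critical case the mass matters. For the classical planar system the threshold is $4\pi$ \cite{NSY,HWa}. For $N\ge3$, $S(u)=u$ and porous medium diffusion in $\mathbb{R}^N$, it is given by the best constant in a functional inequality \cite{BCL,BL,LM}. Other families of mass-critical systems are studied in \cite{W3}.

For $N=1$ and $S(u)=u$, finite-time blow-up can occur if $D$ is integrable, for suitable data and parameters in the signal equation \cite{CL,BCM}. The converse statement was left open in \cite{BCM}. The case $D(u)=(1+u)^{-1}$ was settled in \cite{CF,BCFS} by means of a Fisher-type functional; see \cite{CFH} for other critical powers.

\medskip
\textbf{Organization of the paper.} Section \ref{res} contains the statements and a discussion of their sharpness. Section \ref{well} collects standard facts and the gradient bound for $v$. In Section \ref{frozen} we analyse the frozen problem and prove the boundedness and smoothing estimates. Section \ref{border} treats critical ratios and dimension one.

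\section{Statements of the main results}\label{res}

By ``the solution'' we mean the maximal classical solution of Proposition \ref{local}. We call it bounded if $\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}$ is bounded in time. For $N\ge2$ we set
\[
M_0:=\max\left\{8\|u_0\|_\infty,\ \left(\|\nabla v_0\|_\infty^N/m\right)^{\frac1{N-1}}\right\}.
\]

\begin{thm}[Boundedness]\label{t1}
Let $N\ge2$. There is $C_0>0$, depending only on $\Omega$, with the following property. If \eqref{hyp}--\eqref{data} hold and
\begin{equation}\label{cond}
\int_{M/2}^{M}\frac{D(s)}{S(s)}\,ds\ge C_0\,m^{\frac2N}M^{1-\frac2N}\qquad\text{for some } M\ge M_0,
\end{equation}
then the solution is global and bounded, and $\|u(t)\|_\infty\le M$ for all $t\ge0$. In particular, under \eqref{limsup} every solution is global and bounded. Under \eqref{sub} we have
\begin{equation}\label{explicit}
\|u(t)\|_\infty\le\max\left\{2,\ M_0,\ \left(2KC_0\,m^{\frac2N}\right)^{\frac{N}{2-N\alpha}}\right\}\qquad\forall t\ge0 .
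\end{equation}
\end{thm}

The size of $D$ only affects how quickly the initial supremum is forgotten.

\begin{thm}[Smoothing]\label{t2}
Let $N\ge2$. There are $c_0,C_1>0$, depending only on $\Omega$, with the following property. Suppose that $M\ge4m/|\Omega|$ and
\begin{equation}\label{tail}
\frac{S(s)}{D(s)}\le c_0\left(\frac sm\right)^{\frac2N}\qquad\forall s\ge\frac M2 .
\end{equation}
Put $M_j:=2^jM$ and $d_j:=\min_{[M_j/2,M_j]}D$. Then the solution is global and bounded, and $\|u(t)\|_\infty\le M$ whenever
\begin{equation}\label{time}
t\ge\log_+\frac{\|\nabla v_0\|_\infty}{m^{1/N}M^{1-1/N}}+C_1\sum_{j\ge0:\,M_j<M_0}\left(\frac m{M_j}\right)^{\frac2N}\left(1+\frac1{d_j}\right).
\end{equation}
\end{thm}

So if $S/D=o(s^{2/N})$, then $u$ is eventually bounded by a constant determined by $m$, $\Omega$ and $S/D$. Suppose in addition that $D(s)\ge c\,s^\gamma$ for $s\ge1$, with $-2/N<\gamma\le0$. For large $M$ the logarithm in \eqref{time} vanishes and the full series is $O(M^{-2/N-\gamma})$. This gives the $L^1$-$L^\infty$ smoothing effect
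\[
\|u(t)\|_\infty\le C\left(t^{-\frac{N}{2+N\gamma}}+1\right)\qquad\forall t>0,
\]
where $C$ depends on the initial data only through $m$ and $\|\nabla v_0\|_\infty$.

\begin{cor}[Asymptotics]\label{c1}
Let $N\ge2$ and $S(s)/D(s)\le Ks^{2/N}$ for all $s>0$. There is $c_2>0$, depending only on $\Omega$, such that if $Km^{2/N}\le c_2$ then $u(t)$ and $v(t)$ converge uniformly to $m/|\Omega|$ as $t\to\infty$.
\end{cor}

We turn to critical ratios. For $N\ge3$ let $p:=2-2/N$, and let $C_N$ be the best constant in
\begin{equation}\label{hls}
\left(\int_{\mathbb{R}^N}fg\,dx\right)^2\le C_N\,\|\nabla g\|_2^2\,\|f\|_1^{\frac2N}\|f\|_p^p\qquad\forall f\in L^1\cap L^p(\mathbb{R}^N),\ g\in H^1(\mathbb{R}^N).
\end{equation}
It is finite by the H\"older and Sobolev inequalities; \eqref{hls} is a dual form of the inequality used in \cite{BCL}. Given $K>0$, set
\[
m_c:=\frac{4\pi}{K}\quad\text{if } N=2,\qquad m_c:=\frac12\left(\frac{2}{Kp(p-1)C_N}\right)^{\frac N2}\quad\text{if } N\ge3 .
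\]

\begin{thm}[Critical ratios]\label{t3}
Let $N\ge2$ and $\limsup_{s\to\infty}s^{-2/N}S(s)/D(s)\le K$. If $m<m_c$, the solution is global and bounded. If $N\ge3$, $\Omega$ is a ball and the data are radial, the same holds for $m<2m_c$.
\end{thm}

\begin{thm}[Dimension one]\label{t4}
Let $N=1$. Every solution is global and bounded in each of the following cases:
\begin{itemize}
\item[(a)] $\displaystyle\limsup_{M\to\infty}\frac1{\log M}\int_1^M\frac{sD(s)}{S(s)}\,ds=\infty$, which holds if $S/D=o(s^2)$;
\item[(b)] $S(s)\le Ks$ for some $K>0$ and all $s\ge0$, and $\displaystyle\int_1^\infty\frac{sD(s)}{S(s)}\,ds=\infty$.
\end{itemize}
In particular this is so if $S(s)=s$ and $D\notin L^1(0,\infty)$.
\end{thm}

\begin{oss}[Volume filling]\rm
In \cite{PH} one has $D=Q-sQ'$ and $S=sQ$, with $Q$ smooth, positive and nonincreasing. If $Q(s)=e^{-s^\beta}$ for large $s$, then $S/D=s/(1+\beta s^\beta)$ there. Hence all solutions are global, classical and bounded when $N\ge2$ and $\beta>(N-2)/N$. For $N\ge3$ this is the range in which \cite{SW} provides weak solutions. At $\beta=(N-2)/N>0$, Theorem \ref{t3} applies with $K=1/\beta$.
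\end{oss}

\begin{oss}[Relaxation time]\rm
Replacing $v_t$ by $\tau v_t$ amounts, after rescaling time, to multiplying both $D$ and $S$ by $\tau$. Theorems \ref{t1}, \ref{t3} and \ref{t4} therefore hold for every $\tau>0$.
\end{oss}

\subsection{Sharpness of the assumptions}

The condition $S/D=o(s^{2/N})$ cannot be relaxed to $S/D=O(s^{2/N})$, whatever the diffusivity. We show this by the energy method of \cite{HWa,W1}.

\begin{pro}\label{sharp}
In each of the following cases there are data of mass $m$ whose solution is unbounded, in finite or infinite time:
\begin{itemize}
\item[(i)] $N=2$, $\Omega$ is simply connected, $S(s)/D(s)=Ks$, and $m>m_c$ is not an integer multiple of $m_c$;
\item[(ii)] $N\ge3$, $\Omega=B_R$, $S'(0)>0$, $S(s)/D(s)=Ks^{2/N}$ for $s\ge1$, and $m>2m_c$. Here the data are radial.
\end{itemize}
\end{pro}

\begin{proof}
We use the function $G$ and the energy $\F$ defined in \eqref{energy} below. In both cases $G$ extends continuously to $0$, so $\F$ is nonincreasing up to $t=0$. By Proposition \ref{lyap} it suffices to show that $\F$ is bounded below on steady states of mass $m$ and unbounded below on data of mass $m$. In case (ii) only radial functions need to be considered.

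In case (i), the pair $(Ku,Kv)$ has the steady states of the classical system $D\equiv1$, $S(s)=s$, and the same energy up to a positive factor and an additive constant. For masses in $(4\pi,\infty)\setminus4\pi\mathbb{N}$, both facts are proved in \cite{HWa}.

In case (ii), let $P(s):=sG'(s)-G(s)$. Then $P$ is bounded below, and both $G$ and $P/(p-1)$ equal $s^p/(Kp(p-1))+O(1+s)$. A radial steady state $(U,V)$ satisfies $\nabla P(U)=(V-\Delta V)\nabla V$. Multiplying by $x$ and integrating, we get
\[
\frac{N-2}2\int_\Omega|\nabla V|^2+\frac N2\int_\Omega V^2=N\int_\Omega P(U)+R\,|\partial\Omega|\left(\frac{V(R)^2}2-P(U(R))\right).
\]
If $w$ solves $\Delta w=w$ with $\partial w/\partial n=1$, then $|\partial\Omega|V(R)=\int_\Omega Uw\le Cm$. Since $N/(N-2)=1/(p-1)$, it follows that
\[
\F(U,V)=\int_\Omega G(U)-\frac12\int_\Omega\left(|\nabla V|^2+V^2\right)\ge\int_\Omega\left(G(U)-\frac{P(U)}{p-1}\right)-C\ge-C',
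\]
with constants independent of $(U,V)$.

Next, $m>2m_c$ means that $C_Nm^{2/N}/2>1/(Kp(p-1))$. By rearrangement and density, \eqref{hls} is almost attained by nonnegative radial $f,g\in C_c^\infty(\mathbb{R}^N)$. We normalize them by $\|f\|_1=m$ and $\int fg=\|\nabla g\|_2^2$, and obtain
\[
e:=\frac{\|f\|_p^p}{Kp(p-1)}-\int_{\mathbb{R}^N}fg+\frac12\|\nabla g\|_2^2<0 .
\]
The data $\lambda^Nf(\lambda x)$, $\lambda^{N-2}g(\lambda x)$ have mass $m$ and energy $\lambda^{N-2}(e+o(1))$ as $\lambda\to\infty$.
\end{proof}

Thus the planar and the radial thresholds in Theorem \ref{t3} are optimal. We do not claim optimality of $m_c$ for nonradial data when $N\ge3$, nor necessity of \eqref{limsup} for oscillating ratios.

\section{Well-posedness and basic properties}\label{well}

The local theory is that of Amann \cite{Am}; see also \cite{TW}.

\begin{pro}[Local solutions]\label{local}
Assume \eqref{hyp}--\eqref{data} and fix a finite $r>\max\{N,2\}$. Then \eqref{pb} has a unique maximal solution
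\[
u,v\in C([0,\Tm);W^{1,r}(\Omega))\cap C^{2,1}(\overline\Omega\times(0,\Tm)).
\]
Both components are nonnegative. If the solution is bounded on $[0,\Tm)$, then $\Tm=\infty$.
\end{pro}

By the strong maximum principle, $u>0$ in $\overline\Omega$ for $t>0$. Integrating the equations gives
\begin{equation}\label{mass}
\|u(t)\|_1=m,\qquad\|v(t)\|_1\le\max\{m,\|v_0\|_1\}.
\end{equation}
The free energy is
\begin{equation}\label{energy}
\F(u,v):=\int_\Omega\left(G(u)-uv+\frac{|\nabla v|^2+v^2}2\right)dx,\qquad G(s):=\int_1^s\!\int_1^\sigma\frac{D(\xi)}{S(\xi)}\,d\xi\,d\sigma\ge0 .
\end{equation}
A \emph{steady state} is a pair $U,V\in C^2(\overline\Omega)$ with $U>0$, $D(U)\nabla U=S(U)\nabla V$, $-\Delta V+V=U$ and $\partial V/\partial n=0$. The next result is well known, see \cite{W1}.

\begin{pro}[Energy and limit points]\label{lyap}
The map $t\mapsto\F(u(t),v(t))$ is nonincreasing on $(0,\Tm)$. If the solution is global and bounded, every sequence of times tending to infinity has a subsequence along which $(u,v)$ converges in $C^2(\overline\Omega)$ to a steady state of mass $m$, and the energies converge.
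\end{pro}

\begin{proof}
Integration by parts gives
\[
\frac{d}{dt}\F=-\int_\Omega v_t^2-\int_\Omega\frac{|D(u)\nabla u-S(u)\nabla v|^2}{S(u)} .
\]
Along a bounded solution the first equation is uniformly parabolic, so $u$ and $v$ obey uniform Schauder estimates for $t\ge1$. Since $\F$ is bounded below and $S(u)$ is bounded above, $v_t$ and $D(u)\nabla u-S(u)\nabla v$ tend to zero. Any limit point therefore satisfies the stationary equations. In particular $|\nabla U|\le CU$, which together with $m>0$ forces $U>0$.
\end{proof}

Let $E(s):=e^{s(\Delta-1)}$, with Neumann conditions. We shall use the standard bounds (see \cite[Lemma 1.3]{W2} and \cite[Lemma 2.1]{CaL})
\begin{equation}\label{semi}
\|\nabla E(s)f\|_\infty\le C\min\left\{s^{-\frac12}\|f\|_\infty,\ s^{-\frac{N+1}2}e^{-\frac s2}\|f\|_1,\ e^{-s}\|\nabla f\|_\infty\right\}\qquad\forall s>0,
\end{equation}
where $C=C(\Omega)$, together with Duhamel's formula
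\begin{equation}\label{duh}
v(t)=E(t)v_0+\int_0^tE(s)\,u(t-s)\,ds .
\end{equation}

\begin{lem}[The frozen drift]\label{grad}
Let $N\ge2$, $B>0$, $\theta:=(m/B)^{2/N}$ and $0<t<\Tm$. If $u\le B$ in $\Omega\times[(t-\theta)_+,t]$, then
\[
\|\nabla v(t)\|_\infty\le C_G\left(e^{-t}\|\nabla v_0\|_\infty+m^{\frac1N}B^{1-\frac1N}\right),
\]
where $C_G$ depends only on $\Omega$.
\end{lem}

\begin{proof}
In \eqref{duh}, use the first bound of \eqref{semi} for $s<\theta$, the second for $s>\theta$, and the third for $E(t)v_0$. The gradient of the integral is at most $C(B\theta^{1/2}+m\theta^{-(N-1)/2})=2Cm^{1/N}B^{1-1/N}$.
\end{proof}

\section{Boundedness and smoothing estimates: proofs}\label{frozen}

We begin with the frozen problem. The following lemma holds for all $N\ge1$ and does not use the equation for $v$.

\begin{lem}\label{key}
Let $0\le t_1<t_2<\Tm$ and $2m/|\Omega|\le a<b$. Given a positive function $q\in C([a,b])$, define
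\begin{equation}\label{Y}
Y(k):=\int_k^b\left(\frac{c_I}{2N}\int_s^b\frac{d\sigma}{q(\sigma)}\right)^Nds\qquad\forall k\in[a,b].
\end{equation}
Suppose that, for all $t\in(t_1,t_2]$,
\begin{gather}
S(k)\,\|\nabla v(t)\|_\infty\le D(k)\,q(k)\qquad\forall k\in[a,b],\label{h1}\\
\int_\Omega(u(t)-a)_+\,dx\le Y(a).\label{h2}
\end{gather}
\begin{itemize}
\item[(i)] If $u(t_1)\le a$, then $u(t)\le b$ for all $t\in[t_1,t_2]$.
\item[(ii)] If $u\le B$ in $\Omega\times[t_1,t_2]$, then $u(t)\le b$ whenever $t_1+T\le t\le t_2$, where
\[
T:=\frac{2N\,m^{1/N}B^{1-1/N}}{c_I\min_{[a,b]}(Dq)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
Set
\[
y(k,t):=\int_\Omega(u(t)-k)_+\,dx,\qquad z(t):=\max_{k\in[a,b]}\left[y(k,t)-Y(k)\right].
\]
The function $z$ is continuous. Since $Y(b)=0$, the inequality $z(t)\le0$ implies $u(t)\le b$.

Suppose that $z(t)>0$ for some $t\in(t_1,t_2]$. Let $k$ be a point where the maximum is attained, and put $\nu:=|\{u(t)>k\}|$. Then $\nu>0$, because $y(k,t)\ge z(t)$. We claim that $\partial_ty(k,t)$ exists and that
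\begin{equation}\label{claim}
\partial_ty(k,t)\le-c_I\,D(k)\,q(k)\,\nu^{1-\frac1N}.
\end{equation}

First, $k\ne a$ by \eqref{h2}. Also $k\ne b$. Otherwise $y(b-h,t)\ge y(b,t)+h\nu$ while $Y(b-h)=O(h^2)$, which contradicts maximality for small $h>0$. So $k\in(a,b)$, and we take $h>0$ so small that $[k-h,k+h]\subset(a,b)$. Let
\[
\eta_h(s):=\frac{(h-|s-k|)_+}{h^2},\qquad\Theta_h(s):=\int_{-\infty}^s\eta_h(\sigma)\,d\sigma .
\]
Since $Y\in C^2([a,b])$ and $y(\cdot,t)-Y$ is maximal at $k$,
\begin{equation}\label{second}
\int_\Omega\eta_h(u)\,dx=\frac{y(k+h,t)+y(k-h,t)-2y(k,t)}{h^2}\le Y''(k)+o(1)\qquad\text{as } h\to0 .
\end{equation}
As $\eta_h(k)=1/h$, this forces $|\{u(t)=k\}|=0$. By dominated convergence, both partial derivatives of $y$ then exist at $(k,t)$, and
\[
\partial_ky(k,t)=-\nu,\qquad\partial_ty(k,t)=\int_{\{u>k\}}u_t\,dx=\lim_{h\to0}\int_\Omega\Theta_h(u)\,u_t\,dx .
\]
Maximality gives $-Y'(k)=\nu$. Differentiating \eqref{Y} twice, we thus find
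\begin{equation}\label{Ypp}
Y''(k)=\frac{c_I}{2q(k)}\,\nu^{1-\frac1N}.
\end{equation}

The function $\Theta_h(u)$ equals $1$ on $\{u\ge k+h\}$. It vanishes outside $\{u>a\}$, a set of measure at most $m/a\le|\Omega|/2$. Hence \eqref{sob} yields
\begin{equation}\label{per}
\liminf_{h\to0}\int_\Omega\eta_h(u)\,|\nabla u|\,dx\ge c_I\,\nu^{1-\frac1N}.
\end{equation}
Now we test the first equation of \eqref{pb} with $\Theta_h(u)$. By \eqref{h1} and the elementary inequality $-\xi^2+q\xi\le-3q\xi+4q^2$,
\begin{align*}
\int_\Omega\Theta_h(u)\,u_t\,dx&=\int_\Omega\eta_h(u)\left(-D(u)|\nabla u|^2+S(u)\nabla u\cdot\nabla v\right)dx\\
&\le\int_\Omega\eta_h(u)\,D(u)\,q(u)\left(-3|\nabla u|+4q(u)\right)dx .
\end{align*}
Let $h\to0$. The continuity of $D$ and $q$, together with \eqref{second}--\eqref{per}, gives
\[
\partial_ty(k,t)\le D(k)\,q(k)\left(-3c_I+2c_I\right)\nu^{1-\frac1N},
\]
which is \eqref{claim}.

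It follows that once $z$ is nonpositive it stays so. If not, there would be a first later time $t$ at which $z$ reaches some value $\varepsilon>0$. At a maximum point $k$ we would then have $\partial_ty(k,t)\ge0$, against \eqref{claim}. This proves (i), because $z(t_1)\le0$ in that case.

For (ii) we may assume $t_1+T\le t_2$. Put $\lambda:=c_IB^{1/N-1}\min_{[a,b]}(Dq)$, so that $T=2Nm^{1/N}/\lambda$. Given $\delta>0$, let
\[
\varepsilon(t):=\left(m^{\frac1N}+\delta-\frac{\lambda(t-t_1)}{2N}\right)^N\qquad\forall t\in[t_1,t_1+T].
\]
Then $\varepsilon>0$, $\varepsilon'=-\frac\lambda2\varepsilon^{1-1/N}$ and $z(t_1)\le m<\varepsilon(t_1)$. Suppose that $z(t)=\varepsilon(t)$ at a first time $t$, with maximum point $k$. On the one hand, $\partial_ty(k,t)\ge\varepsilon'(t)$. On the other hand $\varepsilon(t)\le y(k,t)\le B\nu$, so \eqref{claim} gives
\[
\partial_ty(k,t)\le-\lambda\,\varepsilon(t)^{1-\frac1N}<\varepsilon'(t).
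\]
This contradiction shows that $z(t_1+T)<\delta^N$. Letting $\delta\to0$ we obtain $z(t_1+T)\le0$, and (ii) follows.
\end{proof}

We now absorb the frozen bound. For later use, we keep track of the mass carried by high densities:
\[
\mu(M):=\sup_{0\le t<\Tm}\int_\Omega\left(u(t)-\tfrac M4\right)_+dx\le m .
\]

\begin{lem}\label{absorb}
Let $N\ge2$ and $C_0:=6N4^{1/N}C_G/c_I$. If $M\ge M_0$ and
\begin{equation}\label{cond2}
\int_{M/2}^M\frac{D(s)}{S(s)}\,ds\ge C_0\,\big(m\,\mu(M)\big)^{\frac1N}M^{1-\frac2N},
\end{equation}
then the solution is global and bounded, with $u\le M$.
\end{lem}

\begin{proof}
Let $t^*:=\sup\{t\in(0,\Tm):\ u\le2M\text{ in }\Omega\times[0,t]\}$, which is positive by continuity. Since $M\ge M_0$, we have $\|\nabla v_0\|_\infty\le m^{1/N}M^{1-1/N}$. Lemma \ref{grad} with $B=2M$ therefore gives
\begin{equation}\label{L}
\|\nabla v(t)\|_\infty\le L:=3C_G\,m^{\frac1N}M^{1-\frac1N}\qquad\forall t\in(0,t^*).
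\end{equation}
We apply Lemma \ref{key}(i) with $t_1=0$, any $t_2<t^*$, and
\[
a=\frac M4,\qquad b=M,\qquad q=\frac{LS}{D}.
\]
Note that $a\ge2\|u_0\|_\infty\ge2m/|\Omega|$, and that \eqref{h1} follows from \eqref{L}. Keeping only $s\in(M/4,M/2)$ in \eqref{Y} and using \eqref{cond2}, we find
\[
Y(a)\ge\frac M4\left(\frac{c_I}{2NL}\int_{M/2}^M\frac{D}{S}\,ds\right)^N\ge\mu(M),
\]
which gives \eqref{h2}. Hence $u\le M$ in $\Omega\times[0,t^*)$. By continuity this is possible only if $t^*=\Tm$. We conclude by \eqref{mass}, \eqref{L} and Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Since $\mu(M)\le m$, condition \eqref{cond} implies \eqref{cond2}. Under \eqref{limsup}, the inequality in \eqref{cond} holds for arbitrarily large $M$. Under \eqref{sub}, its left-hand side is at least $M^{1-\alpha}/(2K)$ for $M\ge2$, so we may take $M$ equal to the right-hand side of \eqref{explicit}.
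\end{proof}

To remove the initial supremum, we shift the time origin and freeze again at the improved bound.

\begin{proof}[Proof of Theorem \ref{t2}]
Set
\[
c_1:=\frac{c_I}{2N}\left[2^{N+1}(N+1)\right]^{-\frac1N},\qquad c_0:=\min\left\{\frac1{2C_0},\frac{c_1}{3C_G}\right\}.
\]
Let $J\ge0$ be the least integer with $M_J\ge M_0$. By \eqref{tail}, the level $M_J$ satisfies \eqref{cond}. So the solution is global and bounded, and $u\le M_J$. Let $s_J$ be the logarithmic term in \eqref{time}.

Suppose that $0\le j<J$ and that $u\le M_{j+1}$ for $t\ge s_{j+1}$, where $s_{j+1}\ge s_J$. Lemma \ref{grad} with $B=M_{j+1}$ gives
\[
\|\nabla v(t)\|_\infty\le3C_G\,m^{\frac1N}M_j^{1-\frac1N}\qquad\forall t\ge t_1:=s_{j+1}+(m/M_{j+1})^{\frac2N}.
\]
We apply Lemma \ref{key}(ii) with arbitrarily large $t_2$ and
\[
a=\frac{M_j}2,\qquad b=M_j,\qquad B=M_{j+1},\qquad q\equiv c_1m^{-\frac1N}M_j^{1+\frac1N}.
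\]
The choice of $c_1$ makes $Y(a)=m$, so \eqref{h2} holds. Condition \eqref{h1} follows from \eqref{tail} and $3C_Gc_0\le c_1$. The waiting time is
\[
T\le\frac{4N}{c_Ic_1d_j}\left(\frac m{M_j}\right)^{\frac2N}.
\]
With $C_1:=\max\{1,4N/(c_Ic_1)\}$, we thus have $u\le M_j$ for
\[
t\ge s_j:=s_{j+1}+C_1\left(\frac m{M_j}\right)^{\frac2N}\left(1+\frac1{d_j}\right).
\]
After $J$ steps we reach the time $s_0$, which is the right-hand side of \eqref{time}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Take $c_2:=\min\{c_0,\frac12(|\Omega|/4)^{2/N}\}$. Theorem \ref{t2} applies with $M=4m/|\Omega|$. By Proposition \ref{lyap}, every limit point is a steady state $(U,V)$ with $U\le M$, so that $|\nabla U|\le KM^{2/N}|\nabla V|\le\frac12|\nabla V|$. Testing $-\Delta V+V=U$ with $-\Delta V$ gives
\[
\|\nabla V\|_2^2\le\int_\Omega\nabla U\cdot\nabla V\,dx\le\tfrac12\|\nabla V\|_2^2 .
\]
Hence $U=V=m/|\Omega|$ is the only limit point.
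\end{proof}

\section{Borderline cases: proofs}\label{border}

\subsection{Critical ratios: proof of Theorem \ref{t3}}

For critical ratios, Lemma \ref{absorb} reduces boundedness to uniform integrability; see \cite{Cao} for a criterion of this kind in the classical system. Uniform integrability will come from the energy, as in \cite{NSY,BCL}. We first transfer \eqref{hls} to $\Omega$.

\begin{lem}\label{ineq}
Let $N\ge3$ and $A>2^{2/N}C_N$. There is $C=C(\Omega,A,m)$ such that
\begin{equation}\label{dom}
\int_\Omega fg\,dx\le\frac12\|\nabla g\|_2^2+\frac A2\,m^{\frac2N}\|f\|_p^p+C\left(1+\|g\|_1^2\right)
\end{equation}
for all $g\in H^1(\Omega)$ and all $f\in L^p(\Omega)$ with $\|f\|_1=m$. If $\Omega$ is a ball and $g$ is radial, it suffices that $A>C_N$.
\end{lem}

\begin{proof}
By even reflection, \eqref{hls} holds in a half-space with constant $2^{2/N}C_N$. Fix $A'\in(2^{2/N}C_N,A)$. Near any of its points, $\partial\Omega$ can be flattened by a map whose differential is arbitrarily close to an isometry. So every point of $\overline\Omega$ has a relative neighbourhood such that \eqref{hls} holds in $\Omega$, with constant $A'$, for functions supported there.

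Take finitely many smooth functions $\chi_i$ supported in such neighbourhoods, with $\sum_i\chi_i^2=1$. For $1\le r\le2$, Minkowski's inequality gives $\sum_i\|\chi_if\|_r^2\le\|f\|_r^2$. Moreover $\sum_i|\nabla(\chi_ig)|^2=|\nabla g|^2+g^2\sum_i|\nabla\chi_i|^2$. H\"older's inequality for sums, with exponents $2$, $2N$ and $4/p$, then yields
\begin{align*}
\int_\Omega fg\,dx&\le\sqrt{A'}\sum_i\|\nabla(\chi_ig)\|_2\,\|\chi_if\|_1^{\frac1N}\|\chi_if\|_p^{\frac p2}\le\sqrt{A'}\left(\|\nabla g\|_2^2+C\|g\|_2^2\right)^{\frac12}m^{\frac1N}\|f\|_p^{\frac p2}\\
&\le\frac{A'}{2A}\left(\|\nabla g\|_2^2+C\|g\|_2^2\right)+\frac A2\,m^{\frac2N}\|f\|_p^p .
\end{align*}
Since $A'<A$ and $\|g\|_2^2\le\delta\|\nabla g\|_2^2+C_\delta\|g\|_1^2$ for every $\delta>0$, inequality \eqref{dom} follows.

In the radial case take $\chi_1^2+\chi_2^2=1$, with $\chi_1$ compactly supported in the ball and $\chi_2$ vanishing near its centre. The term $\int\chi_1^2fg$ is estimated as above, with $A'=C_N$. The other term is at most $m\|\chi_2g\|_\infty\le Cm\|g\|_{H^1}\le\delta\|g\|_{H^1}^2+C_\delta$, and is absorbed in the same way.
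\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $K'>K$, to be chosen close to $K$. Then $G''(s)\ge s^{-2/N}/K'$ for large $s$. Below, $C$ denotes constants independent of time.

Suppose first that $N\ge3$. Then $G(s)\ge s^p/(K'p(p-1))-C(1+s)$. By \eqref{mass} and Lemma \ref{ineq},
\[
\F(u,v)\ge\left(\frac1{K'p(p-1)}-\frac A2\,m^{\frac2N}\right)\|u\|_p^p-C .
\]
In both the general and the radial case, the assumption on $m$ allows us to choose $K'$ and $A$ so that the coefficient is positive.

Suppose now that $N=2$. Choose $K<K'<\beta<4\pi/m$. We have $G(s)\ge(s\log s)/K'-C(1+s)$. We use the Trudinger--Moser inequality in the form \cite{CY,NSY}
\[
\log\int_\Omega e^g\,dx\le\frac1{8\pi}\|\nabla g\|_2^2+\frac1{|\Omega|}\int_\Omega g\,dx+C\qquad\forall g\in H^1(\Omega).
\]
Together with Jensen's inequality and \eqref{mass}, it gives
\[
\beta\int_\Omega uv\le\int_\Omega u\log\frac um+m\log\int_\Omega e^{\beta v}\le\int_\Omega u\log u+\frac{m\beta^2}{8\pi}\|\nabla v\|_2^2+C .
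\]
Since $m\beta<4\pi$, we get $\F(u,v)\ge(1/K'-1/\beta)\int_\Omega u\log u-C$.

Fix $t_0\in(0,\Tm)$. The function $u$ is bounded on $[0,t_0]$, and the energy is nonincreasing afterwards. So in either case $\{u(t)\}_{t<\Tm}$ is uniformly integrable, that is, $\mu(M)\to0$ as $M\to\infty$. For large $M$ the left-hand side of \eqref{cond2} is at least $M^{1-2/N}/(2K')$. Hence \eqref{cond2} eventually holds, and Lemma \ref{absorb} applies.
\end{proof}

\subsection{Dimension one: proof of Theorem \ref{t4}}

When $N=1$, freezing $u\le B$ costs a factor $\log B$ in the bound for $v_x$. This is too much if, say, $S(s)=s$ and $D(s)\sim1/(s\log s)$. But when diffusion is weak the mass moves slowly, and $B$ can be replaced by $\phi(B)$, where $\phi(s):=\int_0^sD(\sigma)\,d\sigma$.

\begin{lem}\label{one}
Let $N=1$, $0<t_2<\Tm$ and $u\le B$ in $\Omega\times[0,t_2]$. Then $L:=\sup_{0<t\le t_2}\|v_x(t)\|_\infty$ satisfies $L\le C_2\log(2+B)$. If $S(s)\le Ks$ for all $s\ge0$, then also
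\[
L\le C_2\log\left(2+\phi(B)\right).
\]
The constant $C_2$ depends only on $\Omega$, $m$, $\|v_0'\|_\infty$ and, in the second bound, $K$.
\end{lem}

\begin{proof}
Let $\theta\in(0,1]$, $t\in(0,t_2]$ and $\theta_t:=\min\{\theta,t\}$. By \eqref{semi} and \eqref{duh},
\begin{equation}\label{split}
\|v_x(t)\|_\infty\le C\|v_0'\|_\infty+Cm\left(1+\log\frac1\theta\right)+\left\|\partial_x\int_0^{\theta_t}E(s)\,u(t-s)\,ds\right\|_\infty .
\end{equation}
The last term is at most $CB\theta^{1/2}$. The choice $\theta=(1+B)^{-2}$ gives the first bound, and in particular $L<\infty$.

For the second bound, write $u(t-s)=u(t)-[u(t)-u(t-s)]$ in the last term of \eqref{split}. The function $w:=\int_0^{\theta_t}E(s)u(t)\,ds$ satisfies $w_{xx}=w+E(\theta_t)u(t)-u(t)$, with $w_x=0$ on $\partial\Omega$. Hence $\|w_x\|_\infty\le\|w_{xx}\|_1\le3m$. Moreover, for $0<s<t$,
\[
u(t)-u(t-s)=f_{xx}-g_x,\qquad f:=\int_{t-s}^t\phi(u)\,d\sigma,\qquad g:=\int_{t-s}^tS(u)\,v_x\,d\sigma .
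\]
Here $f_x=g=0$ on $\partial\Omega$, $\|f\|_\infty\le s\,\phi(B)$ and $\|g\|_1\le sKmL$. Extend $f$ evenly and $g$ oddly to periodic functions, and move all derivatives onto the heat kernel. For $s\le1$ this gives
\[
\|\partial_xE(s)(f_{xx}-g_x)\|_\infty\le Cs^{-\frac32}\left(\|f\|_\infty+\|g\|_1\right)\le Cs^{-\frac12}\left(\phi(B)+KmL\right).
\]
We integrate in $s$ and take the supremum over $t$ in \eqref{split}. For some $C_3=C_3(\Omega)$ we obtain
\[
L\le C_3\|v_0'\|_\infty+C_3m\left(1+\log\frac1\theta\right)+C_3\,\theta^{\frac12}\left(\phi(B)+KmL\right).
\]
With $\theta^{-1/2}=1+\phi(B)+2C_3Km$, the last term is at most $C_3+L/2$. Absorbing $L/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $a:=2\|u_0\|_\infty\ge2m/|\Omega|$. For $M>2a$ set $\Lambda(M):=\int_{2a}^MsD(s)/S(s)\,ds$, and define
\[
L_M:=C_2\log(3+M)\ \text{ in case (a)},\qquad L_M:=C_2\log(3+\phi(M))\ \text{ in case (b)}.
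\]
In case (b) we have $\phi(M)\le\phi(2a)+K\Lambda(M)$ and $\Lambda(M)\to\infty$. So in both cases $\Lambda(M)/L_M$ is unbounded, and we can fix $M$ with $c_I\Lambda(M)\ge4mL_M$.

Pick $B\in(M,M+1]$ with $\phi(B)\le\phi(M)+1$, and let
\[
t^*:=\sup\{t\in(0,\Tm):\ u\le B\text{ in }\Omega\times[0,t]\}.
\]
By Lemma \ref{one}, $\|v_x(t)\|_\infty\le L_M$ for $0<t<t^*$. Taking $b=M$ and $q=L_MS/D$ in \eqref{Y}, we find
\[
Y(a)=\frac{c_I}{2L_M}\int_a^M(s-a)\frac{D(s)}{S(s)}\,ds\ge\frac{c_I\Lambda(M)}{4L_M}\ge m .
\]
Lemma \ref{key}(i) gives $u\le M<B$ in $\Omega\times[0,t^*)$. Therefore $t^*=\Tm$, and the solution is global and bounded by \eqref{mass} and Proposition \ref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, 9--126.

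\bibitem{BCFS} B. Bieganowski, T. Cie\'slak, K. Fujie, T. Senba, \emph{Boundedness of solutions to the critical fully parabolic quasilinear one-dimensional Keller--Segel system}, Math. Nachr. 292 (2019).

\bibitem{BCL} A. Blanchet, J.A. Carrillo, Ph. Lauren\c{c}ot, \emph{Critical mass for a Patlak--Keller--Segel model with degenerate diffusion in higher dimensions}, Calc. Var. Partial Differential Equations 35 (2009).

\bibitem{BL} A. Blanchet, Ph. Lauren\c{c}ot, \emph{The parabolic-parabolic Keller--Segel system with critical diffusion as a gradient flow in $\mathbb{R}^d$, $d\ge3$}, Comm. Partial Differential Equations 38 (2013).

\bibitem{BCM} J. Burczak, T. Cie\'slak, C. Morales-Rodrigo, \emph{Global existence vs. blowup in a fully parabolic quasilinear 1D Keller--Segel system}, Nonlinear Anal. 75 (2012).

\bibitem{Cao} X. Cao, \emph{An interpolation inequality and its application in Keller--Segel model}, preprint, 2017.

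\bibitem{CaL} X. Cao, J. Lankeit, \emph{Global classical small-data solutions for a three-dimensional chemotaxis Navier--Stokes system involving matrix-valued sensitivities}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{CY} S.-Y.A. Chang, P.C. Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. 27 (1988).

\bibitem{CF} T. Cie\'slak, K. Fujie, \emph{No critical nonlinear diffusion in 1D quasilinear fully parabolic chemotaxis system}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{CFH} T. Cie\'slak, K. Fujie, T. Hosono, \emph{Nonlinear Fisher information, corresponding functional inequalities and applications}, preprint, 2025.

\bibitem{CL} T. Cie\'slak, Ph. Lauren\c{c}ot, \emph{Finite time blow-up for a one-dimensional quasilinear parabolic-parabolic chemotaxis system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).

\bibitem{CS} T. Cie\'slak, C. Stinner, \emph{Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller--Segel system in higher dimensions}, J. Differential Equations 252 (2012).

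\bibitem{CW1} T. Cie\'slak, M. Winkler, \emph{Global bounded solutions in a two-dimensional quasilinear Keller--Segel system with exponentially decaying diffusivity and subcritical sensitivity}, Nonlinear Anal. Real World Appl. 35 (2017).

\bibitem{CW2} T. Cie\'slak, M. Winkler, \emph{Stabilization in a higher-dimensional quasilinear Keller--Segel system with exponentially decaying diffusivity and subcritical sensitivity}, Nonlinear Anal. 159 (2017).

\bibitem{DN} J.I. D\'iaz, T. Nagai, \emph{Symmetrization in a parabolic-elliptic system related to chemotaxis}, Adv. Math. Sci. Appl. 5 (1995).

\bibitem{DW} M. Ding, M. Winkler, \emph{Small-density solutions in Keller--Segel systems involving rapidly decaying diffusivities}, NoDEA Nonlinear Differential Equations Appl. 28 (2021).

\bibitem{FM} A.R. Fotache, M. Muratori, \emph{Smoothing effects for the filtration equation with different powers}, J. Differential Equations 263 (2017).

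\bibitem{HWa} D. Horstmann, G. Wang, \emph{Blow-up in a chemotaxis model without symmetry assumptions}, European J. Appl. Math. 12 (2001).

\bibitem{HWi} D. Horstmann, M. Winkler, \emph{Boundedness vs. blow-up in a chemotaxis system}, J. Differential Equations 215 (2005).

\bibitem{ISY} S. Ishida, K. Seki, T. Yokota, \emph{Boundedness in quasilinear Keller--Segel systems of parabolic-parabolic type on non-convex bounded domains}, J. Differential Equations 256 (2014).

\bibitem{LM} Ph. Lauren\c{c}ot, N. Mizoguchi, \emph{Finite time blowup for the parabolic-parabolic Keller--Segel system with critical diffusion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{NSY} T. Nagai, T. Senba, K. Yoshida, \emph{Application of the Trudinger--Moser inequality to a parabolic system of chemotaxis}, Funkcial. Ekvac. 40 (1997).

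\bibitem{PH} K.J. Painter, T. Hillen, \emph{Volume-filling and quorum-sensing in models for chemosensitive movement}, Can. Appl. Math. Q. 10 (2002).

\bibitem{SW} C. Stinner, M. Winkler, \emph{A critical exponent in a quasilinear Keller--Segel system with arbitrarily fast decaying diffusivities accounting for volume-filling effects}, J. Evol. Equ. 24 (2024).

\bibitem{TW} Y. Tao, M. Winkler, \emph{Boundedness in a quasilinear parabolic-parabolic Keller--Segel system with subcritical sensitivity}, J. Differential Equations 252 (2012).

\bibitem{Va} J.L. V\'azquez, \emph{Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations}, Adv. Nonlinear Stud. 5 (2005).

\bibitem{W1} M. Winkler, \emph{Does a `volume-filling effect' always prevent chemotactic collapse?}, Math. Methods Appl. Sci. 33 (2010).

\bibitem{W2} M. Winkler, \emph{Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model}, J. Differential Equations 248 (2010).

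\bibitem{W3} M. Winkler, \emph{A family of mass-critical Keller--Segel systems}, Proc. Lond. Math. Soc. 124 (2022).

\end{thebibliography}

\end{document}
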